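\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dc}{\lozenge}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Rational independence of factors]
{On the rational independence of factors of a generic non-commutative polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
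The diamond operations express some factors of a non-commutative polynomial rationally in terms of others. Retakh and Saks described the sets of factors that are closed under these operations. We study the converse problem, of showing that no other rational formulas exist, for generic polynomials in characteristic zero.

For the least common multiple of generic polynomials of degree at least two we solve it completely. A factor is rationally generated by a given set of factors if and only if it lies in the diamond-closure of the set, and the division ring generated by the set is free on an explicit basis. For linear factors, that is, for pseudo-roots, we prove the same whenever the diamond-closure is an induced subgraph of the Boolean lattice, whatever the number and dimension of its components. This gives an upper bound on the rational closure of every set of pseudo-roots. It also shows that $2^{n-\Theta(\sqrt n)}$ random pseudo-roots are necessary and sufficient to determine a generic polynomial of degree $n$. We do not settle the linear case with adjacent components.
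\end{abstract}

\maketitle

\section{Introduction}

A polynomial over a division ring usually has many factorizations. The way in which these determine one another has been studied since the work of Wedderburn and Ore \cite{O}. The generic case was described by Gelfand and Retakh \cite{GR}; see \cite{GRW,GGRW,LL,RS} for later developments.

Let $R$ be a division ring and $t$ a central variable. The value of $p=\sum p_lt^l$ at $x\in R$ is $\sum p_lx^l$. Suppose that $x_1,\dots,x_n\in R$ are in general position. For $A\subseteq[n]=\{1,\dots,n\}$ let $f_A$ be the monic polynomial of least degree that vanishes at $x_j$ for all $j\in A$. If $j\notin A$ then
\[
f_{A\cup\{j\}}=(t-x_{A,j})f_A
\]
for some $x_{A,j}\in R$. The $n2^{n-1}$ elements $x_{A,j}$ are called {\em pseudo-roots} of $f_{[n]}$. They label the arcs $A\cup\{j\}\to A$ of the Boolean lattice, and each directed path from $[n]$ to $\emptyset$ gives a factorization of $f_{[n]}$.

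\begin{example}
\label{ex:square}
Let $n=2$ and put $x_1'=x_{\{2\},1}$, $x_2'=x_{\{1\},2}$ and $w=x_1-x_2$. Then $x_i'=wx_iw^{-1}$ and $w=x_1'-x_2'$. So each of the pairs $(x_1,x_2)$ and $(x_1',x_2')$ determines the other rationally. The pair $(x_1,x_2')$ behaves differently. Since $x_1w^{-1}-w^{-1}x_2'=1$, for generic matrices of any fixed size the entries of $x_2$ are rational functions of the entries of $x_1$ and $x_2'$. Nevertheless $x_2$ is not a non-commutative rational function of $x_1$ and $x_2'$; see \cite[Example 1.1]{RS}.
\end{example}

Retakh and Saks \cite{RS} asked for the set $\Phi(B)$ of pseudo-roots that are rationally generated by a given set $B$. The first half of the example applies in every square of the lattice and yields the {\em diamond operations} of \cite{GGRW}. Let $\dc(B)$ be the closure of $B$ under these operations. It is shown in \cite{RS} that $\dc(B)$ consists of the arcs inside a family of disjoint sublattices, which we call its {\em components}, and a procedure is given for finding them. This provides the lower bound $\dc(B)\subseteq\Phi(B)$.

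It remains to decide whether the bound is exact when the $x_j$ are free. This question goes back to \cite[Section 1.4]{GGRW}, where it is left open for a particular set of three pseudo-roots. The closest result that we know is due to Ramani \cite{Ra}. He considered sets of $n$ pseudo-roots associated with graphs on $[n]$, and showed that those which do not generate everything by diamond operations do not do so rationally either. His proof bounds the degree of a self-map of a space of matrix tuples. Example \ref{ex:square} shows that such degrees do not detect every failure of rationality. Moreover, more than $n$ pseudo-roots always have algebraically dependent entries on matrices of a given size.

In this paper we give a method that applies to sets of any size. We work over a field of characteristic zero, and we allow the polynomials $t-x_j$ to be replaced by generic monic polynomials $g_j$ of degrees $d_j\geq1$. The arcs in direction $j$ then carry factors of degree $d_j$ of $\lcm(g_1,\dots,g_n)$, and the diamond operations are the same as before.

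If all $d_j\geq2$, we prove that $\Phi(B)=\dc(B)$ for {\em every} set $B$, and that the division ring generated by $B$ is a free field on explicit generators (Corollary \ref{cor:higher}). So in this case the procedure of Retakh and Saks decides rational generation, and the diamond operations account for all rational identities among the factors. For pseudo-roots we prove the same statements whenever no arc joins two components of $\dc(B)$. This yields a combinatorial upper bound on $\Phi(B)$ for every $B$ (Corollary \ref{cor:linear}). The bound is strong enough to find, up to a constant in the exponent, the density at which a random set of pseudo-roots determines the polynomial (Theorem \ref{thm:random}). It is not always exact, and we do not prove $\Phi(B)=\dc(B)$ for pseudo-roots when two components are adjacent. In particular our results do not contain those of \cite{Ra}, nor do they cover the example of \cite{GGRW}.

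All of this follows from Theorem \ref{thm:main}, which says that sublattices at distance at least two from one another are rationally independent. We show that a rational relation would produce a certain subbundle of a vector bundle on the projective line. We then rule out this subbundle by an inequality for arrangements of subspaces (Theorem \ref{thm:inequality}), which is proved with Hermitian inner products.

\section{Preliminaries}

\subsection{Sublattices and diamond-closure}
\label{subsec:lattices}

A {\em sublattice} is a nonempty family $K$ of subsets of $[n]$ that is closed under union and intersection. We write $0_K$ and $1_K$ for its least and greatest members, and put $I_K=1_K\setminus0_K$ and $b_K=|0_K|$. For $j\in1_K$, let $K(j)$ be the least member of $K$ containing $j$. A set $A$ lies in $K$ if and only if $0_K\subseteq A\subseteq1_K$ and $K(j)\subseteq A$ for all $j\in A$.

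The sets $J=K(j)$ with $j\in I_K$ are the {\em join-irreducible} members of $K$. Each of them covers a unique member $J_*$ of $K$, and the sets $J\setminus J_*$ partition $I_K$. We call $K$ {\em cover-preserving} if these sets are singletons.

The {\em distance} between sublattices $K$ and $K'$ is the minimum of $|A\triangle A'|$ over $A\in K$ and $A'\in K'$. A family of sublattices is {\em separated} if any two of its members are at distance at least two.

A {\em diamond} consists of the four arcs of a square of the Boolean lattice. A set of arcs is {\em diamond-closed} if it contains every diamond of which it contains the two upper arcs or the two lower arcs. The least diamond-closed set containing $B$ is $\dc(B)$. We use two results of Retakh and Saks.

\begin{theorem}[{\cite[Theorems 3.3 and 4.5]{RS}}]
\label{thm:RS}
\begin{enumerate}
\item A set of arcs is diamond-closed if and only if it is the union of the sets of arcs induced on pairwise disjoint cover-preserving sublattices.
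\item Let $B$ be a connected set of arcs. Then $\dc(B)$ contains all arcs if and only if, for all $i\neq j$, some vertex of $B$ contains $i$ but not $j$.
\end{enumerate}
\end{theorem}

The sublattices in (1) that contain at least one arc are the components of the set.

\subsection{Free fields}

Throughout, $k$ is a commutative field of characteristic zero. All division rings and subrings are $k$-algebras. The {\em free field} $D=D_n$ is the universal division ring of fractions of $k\langle x_1,\dots,x_n\rangle$. Elements $z_1,\dots,z_r$ of a division ring are {\em free} if $x_i\mapsto z_i$ extends to an embedding of $D_r$. We need the following standard facts; see \cite{Am}, \cite[Chapter 7]{C} and \cite{KVV} for the first two, and \cite[Theorem 1]{FR} for the third.

\begin{enumerate}[(F1)]
\item The elements $z_1,\dots,z_r$ are free if every square matrix over $k\langle x_1,\dots,x_r\rangle$ that is invertible over $D_r$ remains invertible when $z_i$ is substituted for $x_i$.
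\item Elements of $D$ can be evaluated at the tuples of square matrices over $k$ in their domains. A square matrix over $D$ is invertible if and only if it is defined and invertible at some such tuple.
\item Let $L_0,\dots,L_n:V\to W$ be linear maps of finite-dimensional $k$-spaces. The cokernel of $L_0+\sum_{j\geq 1}L_jx_j:V\otimes D\to W\otimes D$ has dimension
\[
\dim W-\dim V+\max_{V'\subseteq V}\Big(\dim V'-\dim\sum_{j\geq0}L_jV'\Big).
\]
\end{enumerate}

\subsection{Generic polynomials and their factors}

From now on $f_A\in D[t]$ is the minimal polynomial of $\{x_j:j\in A\}$. The Vandermonde matrices of the $x_j$ are invertible, by (F2) applied at distinct scalars. Hence $\deg f_A=|A|$, and $f_A(x_j)\neq0$ for $j\notin A$. We have $\lcm(f_A,f_{A'})=f_{A\cup A'}$, and comparing degrees gives $\gcd(f_A,f_{A'})=f_{A\cap A'}$. Here $\lcm$ is the least common left multiple and $\gcd$ the greatest common right divisor.

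For $A\subseteq C$ define the monic polynomial $f_{C/A}$ by $f_C=f_{C/A}f_A$. Write
\[
f_A=t^{|A|}-s_At^{|A|-1}+\cdots,\qquad s_\emptyset=0 .
\]
Then the second coefficient of $f_{C/A}$ is $-(s_C-s_A)$.

We also evaluate polynomials with coefficients in a right $D$-space $M$. For $g\in M[t]$ and $f\in D[t]$ we have $(gf)(x)=\sum g_lf(x)x^l$. It follows that $x_{A,j}=f_A(x_j)\,x_j\,f_A(x_j)^{-1}$ and that
\begin{equation}
\label{eq:product}
(gf_A)(x_j)=g(x_{A,j})\,f_A(x_j)\qquad(j\notin A).
\end{equation}

\begin{proposition}
\label{prop:vanish}
Let $A\subseteq C$. A polynomial $g\in M[t]$ vanishes at $x_{A,j}$ for all $j\in C\setminus A$ if and only if $g\in M[t]f_{C/A}$.
\end{proposition}

\begin{proof}
By \eqref{eq:product} the first condition says that $gf_A$ vanishes at $x_j$ for all $j\in C$. Since the Vandermonde matrix is invertible, this holds if and only if the remainder of $gf_A$ on right division by $f_C$ is zero. Now cancel $f_A$.
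\end{proof}

\begin{proposition}
\label{prop:free}
Let $A_i\subseteq C_i$, and suppose that the sets $C_i\setminus A_i$ are pairwise disjoint. Then the non-leading coefficients of the polynomials $f_{C_i/A_i}$ are free.
\end{proposition}

\begin{proof}
For each $N$ these coefficients define a rational map on tuples of $N\times N$ matrices. It is regular at a tuple $(\lambda_j)$ of distinct scalars. At a nearby tuple $(\lambda_j+h_j)$, the polynomial $f_{C/A}$ agrees to first order with $\prod_{j\in C\setminus A}(t-\lambda_j-h_j)$. The polynomials $\prod_{i\in C\setminus A,\,i\neq j}(t-\lambda_i)$, for $j\in C\setminus A$, are linearly independent. So the differential is surjective and the map is dominant. The claim now follows from (F1) and (F2).
\end{proof}

In particular, if $Z=\{n+1,\dots,n+m\}$, there is an embedding $\sigma:D_n\to D_{n+m}$ with $\sigma(x_j)=x_{Z,j}$. Proposition \ref{prop:vanish} gives $\sigma(f_A)=f_{(A\cup Z)/Z}$. Therefore
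\begin{equation}
\label{eq:shift}
\sigma(x_{A,j})=x_{A\cup Z,j},\qquad \sigma(s_C-s_A)=s_{C\cup Z}-s_{A\cup Z}.
\end{equation}

For a sublattice $K$, let $D(K)$ be the division ring generated by the coefficients of all $f_{C/A}$ with $A\subseteq C$ in $K$.

\begin{proposition}
\label{prop:generate}
$D(K)$ is generated by the coefficients of the polynomials $f_{J/J_*}$, where $J$ is join-irreducible in $K$.
\end{proposition}

\begin{proof}
Quotients and least common multiples are computed by the Euclidean algorithm, so they do not leave a division subring. It is thus enough to obtain $f_{A/0_K}$ for $A\in K$, which we do by induction on $|A|$. If $A$ is join-irreducible, then $f_{A/0_K}=f_{A/A_*}f_{A_*/0_K}$. Otherwise $A=0_K$, or $A$ is the union of two smaller members $A'$ and $A''$. In the last case $f_{A/0_K}=\lcm(f_{A'/0_K},f_{A''/0_K})$.
\end{proof}

\subsection{Spaces presented by vanishing polynomials}
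\label{subsec:presented}

Let $U$ be a finite-dimensional $k$-space, and write $U(t)=U\otimes k(t)$. For $g\in U(t)$, substituting $x_j$ for $t$ gives $g(x_j)\in U\otimes D$. Given $k(t)$-subspaces $N_1,\dots,N_n$ of $U(t)$, let $\UU$ be the quotient of the right $D$-space $U\otimes D$ by the span of all $g(x_j)$ with $g\in N_j$. For a $k$-subspace $T\subseteq U$ put
\[
\nu(T)=\sum_j\dim_{k(t)}\big(N_j\cap T(t)\big).
\]

\begin{proposition}
\label{prop:criterion}
The map $U\to\UU$ is injective if and only if $\nu(T)<\dim T$ for every nonzero subspace $T\subseteq U$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}
\label{eq:rank}
\dim\UU=\dim U-\nu(U)+\max_{T\subseteq U}\big(\nu(T)-\dim T\big).
\end{equation}
For each $T$, the space $\UU$ maps onto a quotient of $(U/T)\otimes D$ by $\nu(U)-\nu(T)$ vectors. This gives the inequality $\geq$.

For the reverse inequality, choose a basis of each $N_j$ consisting of polynomials. For each basis element $g=\sum_{l=0}^eg_lt^l$ introduce new generators $h_0,\dots,h_{e-1}$ and the $e+1$ relations $g_l-h_{l-1}+h_lx_j$, where $h_{-1}=h_e=0$. Eliminating the $h_l$ leaves the relation $g(x_j)$. So $\UU$ is a cokernel as in (F3), with $V=\bigoplus V_j$ and $W=U\oplus\bigoplus W_j$, and the following hold:
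\begin{itemize}
\item $\dim V_j-\dim W_j=\dim N_j$;
\item for $j\geq1$, the map $L_j$ vanishes on $V_i$ when $i\neq j$;
\item $L_0+L_jt$ maps $V_j(t)$ injectively into $(U\oplus W_j)(t)$, and its image meets $U(t)$ in $N_j$.
\end{itemize}

Let $V'$ attain the maximum in (F3), and put $W'=\sum_{j\geq 0} L_jV'$. Replacing $V'$ by the sum of its projections $V_j'\subseteq V_j$ does not change $L_jV'$ for $j\geq1$, and it enlarges $W'$ by no more than it enlarges $V'$. So we may assume that $V'=\bigoplus V'_j$. Put $T=W'\cap U$. Then $W'/T=\bigoplus W'_j$, where $W'_j$ is the projection of $W'$ to $W_j$. The kernel of $V'_j(t)\to W'_j(t)$ embeds in $N_j\cap T(t)$. Hence $\dim V'-\dim W'\leq\nu(T)-\dim T$, which proves \eqref{eq:rank}.

Suppose that $\nu(T)<\dim T$ for all $T\neq0$, and let $0\neq u\in U$. Adjoin a variable $x_{n+1}$ and put $N_{n+1}=k(t)u$. The maximum in \eqref{eq:rank} remains $0$, so the dimension drops by one. Thus $u\neq0$ in $\UU$.

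Conversely, suppose that $T$ is minimal among the nonzero subspaces with $\nu(T)\geq\dim T$. Applied to $T$ and the subspaces $N_j\cap T(t)$, formula \eqref{eq:rank} gives dimension $0$. So $T$ maps to zero in $\UU$.
\end{proof}

\section{An inequality for arrangements of subspaces}
\label{sec:inequality}

In this section all vector spaces are finite-dimensional over a commutative field $\mathbb F$ of characteristic zero. An {\em arrangement} is a space $H$ together with subspaces $H_1,\dots,H_n$. The {\em weight} of a subspace $X\subseteq H$ is
\[
\wt(X)=\sum_j\dim(X\cap H_j).
\]
The arrangement has {\em type $K$} if $H_j=H$ for $j\in0_K$, $H_j=0$ for $j\notin1_K$, and $H_j\subseteq H_i$ whenever $j\in 1_K$ and $i\in K(j)$.

For a family $\KK$ of sublattices, a {\em $\KK$-arrangement} is a direct sum $H=\bigoplus_{K\in\KK}H^K$ in which $H^K$ has type $K$. Let $\pi_K$ be the projection to $H^K$. The {\em hull} of $X\subseteq H$ is $\hat X=\bigoplus\pi_KX$, and $X$ is {\em split} if $X=\hat X$.

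Suppose that $Y\subseteq X$ and $X\cap\hat Y=Y$. Then $X/Y$ is a subspace of $\hat X/\hat Y$. The images of the spaces $\hat X\cap H_j$ make $\hat X/\hat Y$ into a $\KK$-arrangement, in which
\begin{equation}
\label{eq:additive}
\wt(\hat X/\hat Y)=\wt(\hat X)-\wt(\hat Y),\qquad \wt(X/Y)\geq\wt(X)-\wt(Y).
\end{equation}

A nonzero subspace $X\subseteq H$ is {\em balanced with ratio $\rho$} if $\dim X=\rho\dim H$ and $\dim Y\leq\rho\dim\hat Y$ for all $Y\subseteq X$. This forces $\hat X=H$.

\begin{theorem}
\label{thm:inequality}
Suppose that the members of $\KK$ are pairwise at distance at least $\delta$. If $X$ is balanced with ratio $\rho$ in a $\KK$-arrangement $H$, then
\begin{equation}
\label{eq:inequality}
\wt(X)\leq\rho\wt(H)-\frac\delta2(1-\rho)\dim X.
\end{equation}
\end{theorem}

The proof uses a special case of a theorem of King \cite[Proposition 6.5]{Ki}. The same normalization is known in analysis as the geometric position of a Brascamp--Lieb datum \cite{BCCT}.

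\begin{theorem}[King]
\label{thm:King}
Let $\mathbb F=\mathbb C$ and let $X$ be balanced with ratio $\rho$. Suppose that $\dim Y<\rho\dim\hat Y$ whenever $0\neq Y\subsetneq X$. Then there are Hermitian inner products on $X$ and on the $H^K$ for which the maps $\pi_K:X\to H^K$ satisfy $\sum_K\pi_K^*\pi_K=1$ and $\pi_K\pi_K^*=\rho$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
The data are defined over a finitely generated subfield $\mathbb F_0$, which we embed in $\mathbb C$. The function $Y\mapsto\dim Y-\rho\dim\hat Y$ is supermodular, so over $\mathbb C$ it has a least maximizer. This subspace is invariant under $\operatorname{Aut}(\mathbb C/\mathbb F_0)$ and is therefore defined over $\mathbb F_0$. So $X$ remains balanced over $\mathbb C$, and we may assume that $\mathbb F=\mathbb C$.

Suppose that $\dim Y=\rho\dim\hat Y$ for some $0\neq Y\subsetneq X$. Then $X\cap\hat Y=Y$, and both $Y\subseteq\hat Y$ and $X/Y\subseteq H/\hat Y$ are balanced with ratio $\rho$. In this case \eqref{eq:inequality} follows from \eqref{eq:additive} by induction on $\dim X$.

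Otherwise take the inner products of Theorem \ref{thm:King}, and let the $H^K$ be mutually orthogonal. Let $\Pi$ and $Q_j$ be the orthogonal projections of $H$ onto $X$ and $H_j$. The operator $\Pi$ has blocks $\Pi_{KK'}=\pi_K\pi_{K'}^*$, so $\Pi_{KK}=\rho$. The operator $Q_j$ is block diagonal, with blocks $Q^K_j$. Hence, in the Hilbert--Schmidt norm,
\begin{equation}
\label{eq:traces}
\tr(\Pi Q_j)=\rho\dim H_j,\qquad
\sum_{K\neq K'}\|\Pi_{KK'}\|^2=\dim X-\rho^2\dim H=(1-\rho)\dim X.
\end{equation}
The operator $\Pi Q_j\Pi$ is the identity on $X\cap H_j$. So $\tr((\Pi Q_j)^2)=\|\Pi Q_j\Pi\|^2\geq\dim(X\cap H_j)$, and
\begin{equation}
\label{eq:commutator}
\rho\dim H_j-\dim(X\cap H_j)\geq\tr(\Pi Q_j)-\tr\big((\Pi Q_j)^2\big)=\tfrac12\|Q_j\Pi-\Pi Q_j\|^2.
\end{equation}

Fix $K\neq K'$, and let $\Lambda:H^{K'}\to H^K$ be any operator with $\|\Lambda\|=1$. Put $a_j=\|Q^K_j\Lambda\|^2$ and $a_j'=\|\Lambda Q^{K'}_j\|^2$. The two terms on the right of
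\[
Q^K_j\Lambda-\Lambda Q^{K'}_j=Q^K_j\Lambda(1-Q^{K'}_j)-(1-Q^K_j)\Lambda Q^{K'}_j
\]
are orthogonal, and their squared norms differ by $a_j-a_j'$. So the left side has squared norm at least $|a_j-a_j'|$.

Since $H^K$ has type $K$, we have $a_j=1$ for $j\in0_K$, $a_j=0$ for $j\notin1_K$, and $a_j\leq a_i$ for $i\in K(j)$. Thus $A_\theta=\{j:a_j>\theta\}$ lies in $K$ for $0<\theta<1$. In the same way $A'_\theta=\{j:a'_j>\theta\}$ lies in $K'$. Therefore
\[
\sum_j\|Q^K_j\Lambda-\Lambda Q^{K'}_j\|^2\geq\sum_j|a_j-a_j'|=\int_0^1|A_\theta\triangle A'_\theta|\,d\theta\geq\delta.
\]
Applying this to the off-diagonal blocks of $\Pi$ and using \eqref{eq:traces}, we get
\[
\sum_j\|Q_j\Pi-\Pi Q_j\|^2\geq\delta(1-\rho)\dim X.
\]
Summing \eqref{eq:commutator} over $j$ completes the proof.
\end{proof}

\section{Rational independence of separated sublattices}
\label{sec:main}

Throughout this section $\KK$ is a separated family of sublattices, which need not be cover-preserving. Let $D(\KK)\subseteq D$ be the division ring generated by the $D(K)$, $K\in\KK$.

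\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item The non-leading coefficients of the polynomials $f_{J/J_*}$, where $K\in\KK$ and $J$ is join-irreducible in $K$, are free and generate $D(\KK)$.
\item If two distinct sets $A$ and $C$ do not lie in a common member of $\KK$, then $s_C-s_A\notin D(\KK)$.
\end{enumerate}
In particular, for $A\subsetneq C$, the coefficients of $f_{C/A}$ lie in $D(\KK)$ if and only if $A$ and $C$ lie in a common member of $\KK$.
\end{theorem}

The proof occupies the rest of the section. We first compare $D(\KK)$ with a model in which each sublattice has its own variables. We then reduce the comparison to an inequality for subbundles, and finally we prove that inequality.

\subsection{A model with independent sublattices}

Let $E$ be the free field on variables $\xi_{K,j}$, where $K\in\KK$ and $j\in I_K$. For $A\in K$, let $p_{K,A}\in E[t]$ be the minimal polynomial of $\{\xi_{K,j}:j\in A\setminus0_K\}$. Let $M$ be the quotient of the right $D$-space $E\otimes_kD$ by the span of the elements
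\begin{equation}
\label{eq:relations}
\sum_lg_l\otimes x_{0_K,j}^{\,l},\qquad K\in\KK,\quad j\in I_K,\quad g\in E[t]\,p_{K,K(j)}.
\end{equation}
This set of elements is stable under left multiplication by $E$, so $M$ is an $(E,D)$-bimodule. We write $[e]$ for the class of $e\otimes1$, and we extend this notation to polynomials.

If $A\in K$ and $j\in A\setminus0_K$, then $p_{K,A}$ is a left multiple of $p_{K,K(j)}$. So $[p_{K,A}]$ vanishes at $x_{0_K,j}$. Proposition \ref{prop:vanish} and a comparison of degrees give
\begin{equation}
\label{eq:compare}
[p_{K,A}]=[1]\,f_{A/0_K}.
\end{equation}

\begin{proposition}
\label{prop:bimodule}
We have $[1]\neq0$. If $A$ and $C$ are as in Theorem \ref{thm:main}(2), then $[1](s_C-s_A)\notin[E]$.
\end{proposition}

This proposition implies Theorem \ref{thm:main}. Indeed, let $E'$ be the set of $e\in E$ such that $e[1]=[1]\bar e$ for some $\bar e\in D$. As $[1]\neq0$, the element $\bar e$ is unique, $E'$ is a division subring, and $e\mapsto\bar e$ embeds $E'$ in $D$. By \eqref{eq:compare} the embedding takes $p_{K,A}$ to $f_{A/0_K}$. Hence it takes the right quotient of $p_{K,J}$ by $p_{K,J_*}$ to $f_{J/J_*}$. The non-leading coefficients of these quotients are free, by Proposition \ref{prop:free} applied to $E$. Together with Proposition \ref{prop:generate} this proves (1). It also shows that $[1]D(\KK)\subseteq[E]$, and (2) follows.

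\subsection{Reduction to subbundles on the projective line}
\label{subsec:bundles}

Fix a finite-dimensional $k$-subspace $P\subseteq E$. Let $\KK^+$ be obtained from $\KK$ by adding some one-element sublattices $\{A\}$, where $A$ lies in no member of $\KK$. The family $\KK^+$ need not be separated.

For $K\in\KK^+$ put $H^K=P(t)$. An element of $P(t)$ can be evaluated at a variable $\xi$ of $E$ by the rule $(e\otimes r)(\xi)=e\,r(\xi)$. Put
\[
H^K_j=\{g\in P(t):g(\xi_{K,i})=0\text{ for all }i\in K(j)\setminus0_K\}\qquad(j\in1_K),
\]
and $H^K_j=0$ for $j\notin1_K$. Then $H=\bigoplus H^K$ is a $\KK^+$-arrangement over $k(t)$.

The space $H$ is the generic fiber of the vector bundle
\[
\EE=\bigoplus_{K\in\KK^+}P\otimes\OO(-b_K)
\]
on $\mathbb P^1_k$. Explicitly, $(g_K)$ is regular at a finite point if each $g_K$ is, and it is regular at $\infty$ if each $t^{b_K}g_K$ is. The fiber of $\EE$ at $\infty$ is $\bigoplus_KP$. Let $\Sigma:\bigoplus_KP\to P$ be the sum map. We use freely that every vector bundle on $\mathbb P^1$ is a direct sum of line bundles.

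A subspace $X\subseteq H$ is the generic fiber of a unique subbundle $\XX\subseteq\EE$. Let $X_\infty$ be the fiber of $\XX$ at $\infty$, and define
\[
e(X)=-\deg\XX,\qquad\beta(X)=\dim\Sigma(X_\infty),\qquad\chi(X)=e(X)+\beta(X)-\wt(X).
\]

\begin{proposition}
\label{prop:chi}
$\chi(X)>0$ for every nonzero subspace $X\subseteq H$.
\end{proposition}

We prove this in the next subsection. Here we deduce Proposition \ref{prop:bimodule} from it.

\begin{proof}[Proof of Proposition \ref{prop:bimodule}]
Suppose that $[1]=0$, or that $[1](s_C-s_A)=[e]$ for some $e\in E$. Such an equation uses only finitely many of the relations \eqref{eq:relations}. Choose $P$ to contain $1$, $e$, the coefficients occurring in those relations, and the coefficients of all the $p_{K,A'}$. Let $M_P$ be the quotient of $P\otimes D$ by the relations \eqref{eq:relations} with $g\in P[t]$. The supposed equation and \eqref{eq:compare} both hold in $M_P$.

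In the second case, choose $\KK^+$ so that $A\in K$ and $C\in K'$ for distinct $K,K'\in\KK^+$. By \eqref{eq:compare}, both $[1](s_A-s_{0_K})$ and $[1](s_C-s_{0_{K'}})$ lie in $[P]$. So in $M_P$ we have
\begin{equation}
\label{eq:failure}
[1]=0\qquad\text{or}\qquad[1](s_{0_{K'}}-s_{0_K})\in[P].
\end{equation}

We now add many auxiliary roots. Put $h=\dim H$, choose $m>2nh$, and let $Z=\{n+1,\dots,n+m\}$. Let $U$ be the direct sum of $P$ and of copies $c_{K,l}(P)$ of $P$, one for each $K\in\KK^+$ and $1\leq l\leq b_K+m$. Define an injective $k(t)$-linear map $\Gamma:H\to U(t)$ by sending $u\in P\subseteq H^K$ to
\[
\Gamma_K(u)=u\,t^{b_K+m}+\sum_{l=1}^{b_K+m}c_{K,l}(u)\,t^{b_K+m-l}.
\]
Put $N_j=\Gamma(H_j)$ for $j\leq n$ and $N_j=\Gamma(H)$ for $j\in Z$. Let $\UU$ be the $D_{n+m}$-space presented by these data, as in Section \ref{subsec:presented}.

In $\UU$, the polynomial $\Gamma_K(u)$ vanishes at $x_j$ for all $j\in0_K\cup Z$. So it equals $uf_{0_K\cup Z}$. Therefore $\Gamma_K(g)=gf_{0_K\cup Z}$ for $g\in P[t]$, and $c_{K,1}(u)=-u\,s_{0_K\cup Z}$. By \eqref{eq:product}, if $j\in I_K$ and $g\in P[t]\cap H^K_j$, then $g(x_{0_K\cup Z,j})=0$ in $\UU$. In view of \eqref{eq:shift}, the assignment $[u]\mapsto u$ thus defines a $\sigma$-semilinear map $M_P\to\UU$. This map turns \eqref{eq:failure} into $1=0$ or $c_{K,1}(1)-c_{K',1}(1)\in P$. In either case $U\to\UU$ is not injective.

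We obtain a contradiction from Proposition \ref{prop:criterion}. Let $0\neq T\subseteq U$, and put $X=\Gamma^{-1}(T(t))$ and $r=\dim X$. Then
\[
\nu(T)=mr+\wt(X),
\]
and we must show that $\dim T>\nu(T)$. This is clear if $X=0$, so assume that $X\neq0$.

The map $\Gamma$ is a bundle map $\EE(-m)\to U\otimes\OO$, and it takes $\XX(-m)$ into $T\otimes\OO$. Hence $\dim T$ is at least the rank of the composite
\[
U^*\longrightarrow H^0(\EE^*(m))\longrightarrow H^0(\XX^*(m)).
\]
The functionals that vanish on the summand $P$ of $U$ map onto the space $H^0(\EE^*(m-1))$ of sections that vanish at $\infty$. The map $U^*\to X_\infty^*$ given by evaluation at $\infty$ has rank $\beta(X)$. Therefore
\[
\dim T\geq w+\beta(X),
\]
where $w$ is the rank of $H^0(\EE^*(m-1))\to H^0(\XX^*(m-1))$.

Let $\NN$ be the kernel of $\EE^*\to\XX^*$, so that $w=h^0(\EE^*(m-1))-h^0(\NN(m-1))$. A summand $\OO(a)$ of $\EE^*$ or of $\NN$ contributes $\max(a+m,0)$ to the corresponding term. The summands of $\EE^*$ have $0\leq a\leq n$, and so those of $\NN$ have $a\leq n$.

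If every summand of $\NN$ has $a\geq-m$, then $w=mr+e(X)$. In this case $\dim T-\nu(T)\geq\chi(X)>0$ by Proposition \ref{prop:chi}. Otherwise one summand contributes nothing, and
\[
w\geq mh-(h-r-1)(m+n)\geq m(r+1)-nh>mr+nh\geq\nu(T).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:chi}}

We treat split subspaces first, then subspaces of $H^\circ=\bigoplus_{K\in\KK}H^K$, and then the general case.

\begin{lemma}
\label{lem:split}
If $X\neq0$ is split, then $\chi(X)\geq1$.
\end{lemma}

\begin{proof}
Let $X=\bigoplus X^K$ and $r_K=\dim X^K$. The subbundle belonging to $X^K$ has the form $\bigoplus_q\OO(-b_K-\epsilon_q)$. So $X^K$ has a basis of polynomials of degrees $\epsilon_q$ whose leading coefficients span $X^K_\infty$. Let $P'\subseteq P$ be the span of all coefficients of these polynomials, for all $K$. The leading coefficients span $\Sigma(X_\infty)$, and there are $e(X)-\sum b_Kr_K$ other coefficients. Hence
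\[
\dim P'\leq\beta(X)+e(X)-\sum_Kb_Kr_K.
\]

For each variable $\xi$ of $E$, let $N_\xi$ be the space of all $g\in P'(t)$ with $g(\xi)=0$. The inclusion $P'\subseteq E$ factors through the $E$-space presented by the $N_\xi$. By Proposition \ref{prop:criterion}, applied to the free field $E$, we have $\sum_\xi\dim N_\xi<\dim P'$. Finally, $X^K\cap H^K_j\subseteq N_{\xi_{K,j}}$ for $j\in I_K$. Therefore
\[
\wt(X)\leq\sum_Kb_Kr_K+\sum_\xi\dim N_\xi<\beta(X)+e(X).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:separated}
If $0\neq X\subseteq H^\circ$, then $\chi(X)>0$.
\end{lemma}

\begin{proof}
We use a filtration $0=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_\ell=X$ of Harder--Narasimhan type. Suppose that $X_{i-1}\neq X$ has been chosen and that $X\cap\hat X_{i-1}=X_{i-1}$. Choose $X_i$ with $X_{i-1}\subsetneq X_i\subseteq X$ so as to maximize
\[
\rho_i=\frac{\dim X_i-\dim X_{i-1}}{\dim\hat X_i-\dim\hat X_{i-1}}.
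\]
Maximality implies that $X\cap\hat X_i=X_i$, that $1\geq\rho_1\geq\dots\geq\rho_\ell>0$, and that $X_i/X_{i-1}$ is balanced with ratio $\rho_i$ in $\hat X_i/\hat X_{i-1}$. Since $\KK$ is separated, Theorem \ref{thm:inequality} applies with $\delta=2$. With \eqref{eq:additive} it gives
\begin{equation}
\label{eq:weights}
\wt(X_i)-\wt(X_{i-1})\leq\rho_i\big(\wt(\hat X_i)-\wt(\hat X_{i-1})\big)-(1-\rho_i)\dim(X_i/X_{i-1}).
\end{equation}

Next we claim that
\begin{equation}
\label{eq:degrees}
e(X_i)-e(X_{i-1})\geq\rho_i\big(e(\hat X_i)-e(\hat X_{i-1})\big).
\end{equation}
Write $\XX_i/\XX_{i-1}=\bigoplus_q\OO(-\epsilon_q)$ with $\epsilon_1\leq\epsilon_2\leq\cdots$. Let $Y_q\subseteq X_i/X_{i-1}$ be the generic fiber of the sum of the first $q$ summands, and put $\mu_q=\dim\hat Y_q-\dim\hat Y_{q-1}$. The spaces $\hat Y_q$ filter the bundle $\hat\XX_i/\hat\XX_{i-1}$. The $q$th quotient of this filtration is a sum of $\mu_q$ line bundles, each of which receives a nonzero map from $\OO(-\epsilon_q)$. So $e(\hat X_i)-e(\hat X_{i-1})\leq\sum\mu_q\epsilon_q$. Because $X_i/X_{i-1}$ is balanced, the partial sums of the sequence $\rho_i\mu_q-1$ are nonnegative and its total sum is zero. Summation by parts gives $\rho_i\sum\mu_q\epsilon_q\leq\sum\epsilon_q$, which proves \eqref{eq:degrees}.

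Put $\psi=e-\wt$ and $\lambda_i=\psi(\hat X_i)+\dim\hat X_i-\dim X_i$, so that $\lambda_0=0$. We have
\[
(1-\rho_i)\dim(X_i/X_{i-1})=\rho_i\big(\dim(\hat X_i/\hat X_{i-1})-\dim(X_i/X_{i-1})\big).
\]
Hence \eqref{eq:weights} and \eqref{eq:degrees} yield
\[
\psi(X_i)-\psi(X_{i-1})\geq\rho_i(\lambda_i-\lambda_{i-1}).
\]
The fiber of $\XX_i$ at $\infty$ lies in $X_\infty$, and it has codimension $\dim\hat X_i-\dim X_i$ in the fiber of $\hat\XX_i$. So $\beta(\hat X_i)\leq\beta(X)+\dim\hat X_i-\dim X_i$. By Lemma \ref{lem:split},
\[
\lambda_i\geq\chi(\hat X_i)-\beta(X)\geq1-\beta(X)\qquad(i\geq1).
\]
Summing by parts, with $\rho_{\ell+1}=0$, we get
\[
\psi(X)\geq\sum_{i=1}^\ell(\rho_i-\rho_{i+1})\lambda_i\geq\rho_1\big(1-\beta(X)\big).
\]
Thus $\chi(X)\geq\rho_1+(1-\rho_1)\beta(X)>0$.
\end{proof}

Now let $X\neq0$ be arbitrary. Let $H^\circ=G_0\subset G_1\subset\dots$ be obtained by adding the summands $H^{\{A\}}$, $\{A\}\in\KK^+\setminus\KK$, one at a time. Suppose that $G_i=G_{i-1}\oplus H^{\{A\}}$. Put $X'=X\cap G_{i-1}$, $X''=X\cap G_i$ and $r=\dim X''/X'$. The bundle $\XX''/\XX'$ injects into $P\otimes\OO(-|A|)$, so $e(X'')-e(X')\geq|A|r$. Since $H^{\{A\}}_j=0$ for $j\notin A$, we also have $\wt(X'')-\wt(X')\leq|A|r$. Clearly $\beta(X'')\geq\beta(X')$. Hence $\chi(X'')\geq\chi(X')$.

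It is therefore enough to treat the first nonzero space $X\cap G_i$. If $i=0$, Lemma \ref{lem:separated} applies. Otherwise $X'=0$ in the notation above. Suppose that $\chi(X'')\leq0$. Then all the preceding inequalities are equalities. So $\beta(X'')=0$, $\XX''\cong\OO(-|A|)^r$, and $X''\subseteq H_j$ for every $j\in A$. In particular $X''$ contains a nonzero polynomial vector $(g_K)$ with $\deg g_K+b_K\leq|A|$ for all $K$.

If $g_K\neq0$, then $A\subseteq1_K$, and $g_K$ vanishes at $\xi_{K,i}$ for all $i\in A^*\setminus0_K$, where
\[
A^*=0_K\cup\bigcup_{j\in A}K(j)\in K.
\]
This gives $|A^*|\leq\deg g_K+b_K\leq|A|$. Since $A\subseteq A^*$, we get $A\in K$, and hence $K=\{A\}$. So $(g_K)$ is a nonzero constant in the single summand $H^{\{A\}}$, which contradicts $\beta(X'')=0$. This completes the proof of Proposition \ref{prop:chi}, and with it that of Theorem \ref{thm:main}. \qed

\section{Rational closure in Boolean lattices}
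\label{sec:closure}

\subsection{Factors of arbitrary degree}

Let $g_1,\dots,g_n$ be monic polynomials of degrees $d_1,\dots,d_n\geq1$ whose non-leading coefficients are the generators of a free field $F$. Put $g_A=\lcm(g_j:j\in A)$, and for $A\subseteq C$ define $g_{C/A}$ by $g_C=g_{C/A}g_A$. The arc $A\cup\{j\}\to A$ carries the factor $g_{(A\cup\{j\})/A}$.

For a set $B$ of arcs, let $F_B\subseteq F$ be the division ring generated by the coefficients of the factors on the arcs of $B$. The {\em rational closure} $\Phi(B)$ is the set of arcs whose factors lie in $F_B[t]$. When all $d_j=1$, this is the rational closure of a set of generic pseudo-roots.

We can place this situation inside the previous one. Partition $[N]$, where $N=\sum d_j$, into sets $S_j$ of size $d_j$, and put $\tilde A=\bigcup_{j\in A}S_j$. By Proposition \ref{prop:free}, there is an embedding $F\to D_N$ that takes $g_j$ to $f_{S_j}$. It takes $g_{C/A}$ to $f_{\tilde C/\tilde A}$. In particular the factors in direction $j$ have degree $d_j$.

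The following is \cite[Proposition 2.4]{RS} when all $d_j=1$.

\begin{proposition}
\label{prop:lower}
$\dc(B)\subseteq\Phi(B)$.
\end{proposition}

\begin{proof}
Consider a diamond with top $C$ and bottom $A$. The polynomial $g_{C/A}$ is the least common left multiple of the two lower factors. These have no common right divisor of positive degree, so $g_{C/A}$ is also the least common right multiple of the two upper factors. Hence either pair determines $g_{C/A}$ by the Euclidean algorithm, and then determines the other pair by division.
\end{proof}

\begin{theorem}
\label{thm:closure}
Suppose that no arc in a direction $j$ with $d_j=1$ joins two different components of $\dc(B)$. Then:
\begin{enumerate}
\item $\Phi(B)=\dc(B)$.
\item For $A\subsetneq C$, we have $g_{C/A}\in F_B[t]$ if and only if $A$ and $C$ lie in the same component of $\dc(B)$.
\item $F_B$ is the free field on the non-leading coefficients of the factors on the arcs $K(j)\to K(j)\setminus\{j\}$, where $K$ is a component and $j\in I_K$.
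\end{enumerate}
\end{theorem}

\begin{proof}
For each component $K$ let $\tilde K=\{\tilde A:A\in K\}$, and let $\KK$ be the family of these sublattices. The components are disjoint, and $|\tilde A\triangle\tilde A'|=\sum_{j\in A\triangle A'}d_j$. So the hypothesis says that $\KK$ is separated. The components are cover-preserving, so Propositions \ref{prop:generate} and \ref{prop:lower} show that the image of $F_B$ in $D_N$ is $D(\KK)$. Now (2) and (3) follow from Theorem \ref{thm:main}. An arc with both ends in one component belongs to $\dc(B)$, by Theorem \ref{thm:RS}(1). Hence (2) implies (1).
\end{proof}

When there are no linear factors, the hypothesis is empty.

\begin{corollary}
\label{cor:higher}
If $d_j\geq2$ for all $j$, then the conclusions of Theorem \ref{thm:closure} hold for every set $B$ of arcs. In particular, $B$ rationally determines $g_{[n]}$ if and only if $\dc(B)$ contains a directed path from $[n]$ to $\emptyset$.
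\end{corollary}

The last condition is the one that defines {\em sufficient sets} in \cite{GGRW}.

\subsection{Pseudo-roots}

From now on all $d_j=1$. Call a set of arcs {\em induced} if it contains every arc whose two ends are among its vertices. An intersection of induced sets is induced. So there is a least induced diamond-closed set $\dc^+(B)$ containing $B$. It is obtained by alternately taking the diamond-closure and adding the arcs that join different components. Since an induced diamond-closed set satisfies the hypothesis of Theorem \ref{thm:closure}, we have:

\begin{corollary}
\label{cor:linear}
An induced set of generic pseudo-roots is rationally closed if and only if it is diamond-closed. For every set $B$ of generic pseudo-roots,
\[
\dc(B)\subseteq\Phi(B)\subseteq\dc^+(B).
\]
\end{corollary}

\begin{example}
Fix a nonempty proper subset $I\subset[n]$. The pseudo-roots $x_{A,j}$ with $j\in I$, $A\cap I=\emptyset$ and $|A|$ even are free. They generate a free field of rank $|I|\,2^{n-|I|-1}$ inside the free field of rank $n$. This subfield contains $x_{A,j}$ if and only if $j\in I$ and $|A\setminus I|$ is even.
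\end{example}

\begin{remark}
Separation was used only to apply \eqref{eq:inequality} with $\delta=2$. If that inequality holds for families of sublattices that are merely disjoint, then the same proof gives $\Phi(B)=\dc(B)$ for every set of pseudo-roots. We have been able neither to prove nor to refute this stronger inequality.
\end{remark}

\subsection{Random sets of pseudo-roots}

The $n$ roots $x_1,\dots,x_n$ generate all pseudo-roots. If the pseudo-roots are chosen at random, exponentially many are needed. The counting argument below is the usual one for bootstrap percolation; see \cite{AL}, and \cite{BB} for the hypercube.

\begin{theorem}
\label{thm:random}
Let $B$ contain each of the $n2^{n-1}$ generic pseudo-roots independently with probability $q$. The following hold with probability tending to $1$ as $n\to\infty$.
\begin{enumerate}
\item If $q\leq2^{-5\sqrt n}$, then $B$ rationally determines no factor $f_{C/A}$ of degree at least $\sqrt n$. In particular it does not determine $f_{[n]}$.
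\item If $q\geq2^{-\sqrt n/2}$, then $B$ rationally generates all pseudo-roots.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\ell=\lceil\sqrt n\,\rceil$. A {\em subcube} is an interval of the Boolean lattice. There are at most $n^l2^n$ subcubes of dimension $l$.

(1) Start with the arcs of $B$, regarded as subcubes. As long as two of the subcubes are at distance at most one, replace them by the least subcube containing both. The process ends with a separated family whose members contain all arcs of $B$. By Theorem \ref{thm:main} it suffices to show that all its members have dimension less than $\ell$.

The quantity $\dim+1$ is subadditive at each step. So a subcube formed from $r$ arcs has dimension at most $2r-1$, and the first subcube of dimension at least $\ell$ has dimension less than $2\ell$. Such a subcube has fewer than $2\ell\,2^{2\ell}$ arcs, and at least $\ell/2$ of them lie in $B$. For large $n$, the probability that such a subcube exists is at most
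\[
\ell\,n^{2\ell}2^n\big(2\ell\,2^{2\ell}q\big)^{\ell/2}\leq2^{-n/2+O(\sqrt n\log n)}.
\]

(2) For each of the $2^{n-\ell}$ sets $A$ disjoint from $[\ell]$, the probability that $x_{A,1},\dots,x_{A,\ell}$ all lie in $B$ is $q^\ell$. These events are independent and $2^{n-\ell}q^\ell\to\infty$. So with high probability one of them occurs, and then $\dc(B)$ contains all arcs of a subcube of dimension $\ell$.

Moreover, except with probability at most $n^\ell2^n\exp(-q2^{\ell-1})=o(1)$, every subcube of dimension $\ell-1$ has an arc of $B$ leaving it in each direction transverse to it. Assume this. Let $S$ be a subcube of dimension at least $\ell$ whose arcs lie in $\dc(B)$, and let $j$ be a direction transverse to $S$. Each facet of $S$ has an arc of $B$ leaving it in direction $j$. These arcs, together with the arcs of $S$, satisfy the condition of Theorem \ref{thm:RS}(2) in the subcube spanned by $S$ and $j$. So $\dc(B)$ contains all arcs of this larger subcube. By induction it contains all arcs, and Proposition \ref{prop:lower} completes the proof.
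\end{proof}

\end{document}
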